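\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ta}{\tilde a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Overconfidence and the Origin of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theories of prejudice usually start from a society that is already divided into groups. I show that overconfidence can create the groups. Individuals who overestimate themselves learn about each other by Bayes' rule, and back those they consider underrated. Nobody has a group identity or a taste for discrimination. First, beliefs and behavior converge almost surely. Second, for any number of individuals, however heterogeneous, the limit has at most one cleavage: there are at most two camps, whose members overrate their own side and underrate the other, and everyone else is neutral. Third, an explicit condition determines whether a division is impossible, possible, or certain, and who takes sides. Fourth, any positive level of overconfidence splits a large enough society with accurate track records into two nearly equal camps with probability close to one. Fifth, the resulting discrimination can far exceed anyone's bias, and a faint prior association suffices to attach it to an irrelevant visible trait. The analysis rests on a global convergence theorem for misspecified learning with many agents and many unknown parameters.
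\end{abstract}

\section{Introduction}

Two features of social conflict call for an explanation. People think too well of their own side and too poorly of the other. And there are sides in the first place, even in departments, parties, and villages whose members had no prior reason to divide. Often there are just two.

Heidhues, K\H{o}szegi, and Strack (2019, henceforth HKS) derive the first feature from overconfidence. A person who overestimates himself finds his outcomes disappointing, infers that something holds him back, and concludes that it also holds back those who share his circumstances. Their theory takes as given who shares whose circumstances, and nobody in it acts on his beliefs. They close by asking what happens when groups are endogenous, and when beliefs feed back into outcomes. This paper studies the two questions together, and shows that the feedback produces the groups.

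Section~\ref{sec:tools} supplies the main tool. Many agents, each with his own dogmatic beliefs, learn the mean and covariance matrix of a public signal while their actions affect its distribution. Misspecified learning with feedback need not converge in general. Here it has a potential function, and it converges almost surely, from any prior in the conjugate family, to a stable Berk--Nash equilibrium.

Section~\ref{sec:model} applies this to a society without groups. Each individual backs those he thinks are better than their track records and works against those he thinks are worse. Since his influence fluctuates, the people he backs come to share his ups and downs. Being overconfident, he reads shared fortunes as evidence that they are underrated as he is, and so he keeps backing them.

One might expect this circle to sustain many cliques and overlapping loyalties. Such equilibria exist, but Section~\ref{sec:patterns} shows that society reaches them with probability zero. In the limit either nobody is biased about anyone else, or there is a single cleavage, with members, competitors, and neutral outsiders. These are the three relationships to a group that HKS assume. I characterize all stable outcomes in closed form. I also show that in a large society with accurate records, a split into two camps is nearly certain even if overconfidence is slight. Section~\ref{sec:variants} adds visible traits and correlated errors, Section~\ref{sec:lit} discusses related work, and Section~\ref{sec:conclusion} concludes. Proofs are in the Appendix.

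\section{Theoretical Tools}\label{sec:tools}

Finitely many agents observe public signals $r_1,r_2,\ldots\in\RR^n$ about fundamentals $f\in\RR^n$. Agent $i$ is certain that the fundamentals lie in
\[
\mathcal A_i=\{f':L_i(f'-f)=\Delta_i\},
\]
where the matrix $L_i$ has full row rank. He is wrong if $\Delta_i\ne0$. He regards the signals as i.i.d.\ $N(f',\Sigma')$, with $f'$ and $\Sigma'$ unknown. His prior is the restriction to $f'\in\mathcal A_i$ of the normal-inverse-Wishart density, which is proportional to
\begin{equation}\label{eq:prior}
(\det\Sigma')^{-(\nu+n+2)/2}\exp\Big(-\tfrac12\tr\big(\Sigma'^{-1}[\Psi+k_0(f'-\mu_0)(f'-\mu_0)^T]\big)\Big).
\end{equation}
The parameters $\mu_0\in\RR^n$, $k_0>0$, $\nu>n$, and the positive definite matrix $\Psi$ are common to all agents and otherwise arbitrary.

Let $k_t=k_0+t$ and $A_0=\Psi$. The public history is summarized by
\begin{equation}\label{eq:update}
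\mu_{t+1}=\mu_t+\frac{y_{t+1}}{k_{t+1}},\qquad
A_{t+1}=A_t+\frac{k_t}{k_{t+1}}\,y_{t+1}y_{t+1}^T,\qquad y_{t+1}=r_{t+1}-\mu_t .
\end{equation}
I call $\mu_t$ the \emph{record}. The matrix $S_t=A_t/k_t$ is the sample covariance matrix, adjusted for the prior. Agent $i$'s posterior mean is $\mu_t+b_i(S_t,\mu_t-f)$, where
\begin{equation}\label{eq:b}
b_i(S,m)=SL_i^T(L_iSL_i^T)^{-1}(\Delta_i-L_im).
\end{equation}

In period $t$, agent $i$ chooses $x_{i,t}\in\RR^n$ and earns
\begin{equation}\label{eq:payoff}
x_{i,t}\cdot(r_{t+1}-\mu_t)-\tfrac12|x_{i,t}|^2 .
\end{equation}
He considers the signals exogenous, so whatever his discount factor, he chooses $x_{i,t}=b_i(S_t,\mu_t-f)$. In truth, actions add noise to the signals:
\begin{equation}\label{eq:truth}
r_{t+1}=f+\epsilon_{t+1}+\sum_i\xi_{i,t+1}\,x_{i,t}.
\end{equation}
The shocks $\epsilon_t\sim N(0,\Sigma_0)$ and $\xi_{i,t}\sim N(0,\kappa_i)$ are all independent, $\Sigma_0$ is positive definite, and $\kappa_i\ge0$.

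Write $b_i(S)=b_i(S,0)$. A positive definite matrix $S$ is an \emph{equilibrium} if it equals
\[
\Sigma(S)=\Sigma_0+\sum_i\kappa_i\,b_i(S)b_i(S)^T .
\]
When signals are $N(f,S)$, the model of agent $i$ that is closest in Kullback--Leibler divergence has mean $f+b_i(S)$ and covariance matrix $S+b_i(S)b_i(S)^T$, as in Theorem~1 of HKS. An equilibrium is therefore a Berk--Nash equilibrium in the sense of Esponda and Pouzo (2016).

The key observation is that the function
\begin{equation}\label{eq:F}
F(S)=\log\det S+\tr(S^{-1}\Sigma_0)+\sum_i\kappa_i\,\Delta_i^T(L_iSL_i^T)^{-1}\Delta_i
\end{equation}
has gradient $S^{-1}-S^{-1}\Sigma(S)S^{-1}$, so that
\begin{equation}\label{eq:grad}
h(S):=\Sigma(S)-S=-S\,\nabla F(S)\,S .
\end{equation}
Equilibria are thus the critical points of $F$. I call an equilibrium \emph{stable} if the Hessian of $F$ is positive semidefinite there, and \emph{strictly stable} if it is positive definite.

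\begin{theorem}[Convergence]\label{thm:conv}
\leavevmode
\begin{enumerate}
\item[(I)] Almost surely, $\mu_t\to f$ and $S_t$ converges to a stable equilibrium $S_\infty$. Agent $i$'s action converges to $b_i=b_i(S_\infty)$, and his beliefs concentrate on $(f+b_i,\ S_\infty+b_ib_i^T)$.
\item[(II)] Every strictly stable equilibrium is the limit with positive probability.
\end{enumerate}
\end{theorem}

The first two terms of $F$ measure how far $S$ is from the covariance matrix of the natural noise. The last term adds up the squared errors in the agents' dogmas, measured in standard deviations and weighted by $\kappa_i$. Without intending to, the agents generate noise in the directions that make their own mistakes less conspicuous.

The proof first shows that $S_t$ stays in a compact set of positive definite matrices, although neither actions nor shocks are bounded. It then uses the analyticity of $F$ to obtain convergence to a single point, which matters because equilibria can form continua. Finally, it shows that sampling noise drives society away from every equilibrium that is not stable.

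\section{A Model of a Society without Groups}\label{sec:model}

\subsection{Setup}

There are $n\ge2$ individuals. In the terminology of HKS, individual $j$ has \emph{caliber} $a_j$ and receives \emph{recognition} $q_{j,t}$. In each period, individual $i$ publicly chooses how much \emph{backing} $x_{ij,t}\in\RR$ to give to each $j$, himself included. Negative backing is obstruction. Recognition is
\[
q_{j,t+1}=a_j+\sum_i(\theta_i+\xi_{i,t+1})\,x_{ij,t}+\epsilon_{j,t+1}.
\]
Here $\theta_i\ge0$ is $i$'s average influence, $\xi_{i,t}\sim N(0,\kappa_i)$ is an unobserved shock to his influence, and $\epsilon_{j,t}\sim N(0,v_j)$, with $v_j>0$, is luck. All shocks are independent.

Everyone knows the $\theta_i$ and corrects for them, evaluating $j$ by $r_{j,t+1}=q_{j,t+1}-\sum_i\theta_ix_{ij,t}$. Individual $i$ is certain that his own caliber is $\ta_i=a_i+\Delta_i$, where $\Delta_i\ge0$. He learns about the calibers of others and about the covariance matrix of $r$ from the prior \eqref{eq:prior}, and his payoff is \eqref{eq:payoff}.

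This is the model of Section~\ref{sec:tools} with $f=a$, $\Sigma_0=\diag(v_1,\ldots,v_n)$, and $L_i$ the $i$th unit row vector. Hence
\begin{equation}\label{eq:backing}
x_{ij,t}=\frac{S_{t,ij}}{S_{t,ii}}\,(\ta_i-\mu_{i,t}).
\end{equation}
The results depend on the numbers
\[
g_i=\kappa_i\Delta_i^2/v_i ,
\]
which I call \emph{effective overconfidence}. Individuals are labeled so that $g_1\ge g_2\ge\dots\ge g_n$.

\subsection{Discussion}

The payoff \eqref{eq:payoff} is that of an employer, sponsor, or coauthor who gains from association with people who outperform their records. It involves no liking for similar people and no reciprocity. Nor does the model contain groups in disguise: luck is independent across individuals, and nobody coordinates.

The corrected signal $r_j$ is always unbiased, so an observer who simply averages it learns everyone's caliber. Prejudice in this model is therefore not a failure to discount favoritism. Besides being overconfident, individuals treat the covariance matrix as fixed, much as players in fictitious play treat their opponents as stationary. By Theorem~\ref{thm:conv}, the true covariance matrix does settle down.

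The quadratic cost and the normal shocks are substantive assumptions. They give the linear rule \eqref{eq:backing}, on which the potential depends.

\section{Patterns in Groups}\label{sec:patterns}

Let $\ta^i_j$ denote $i$'s long-run belief about $j$'s caliber. By Theorem~\ref{thm:conv}, $\ta^i_j-a_j=\Delta_iS_{\infty,ij}/S_{\infty,ii}$. Two kinds of limit arise. In the \emph{undivided state}, $S=\diag\big(v_j(1+g_j)\big)$, and everyone judges everyone else correctly.

To describe the second kind, call $\lambda\in(0,1)$ a \emph{cutoff} if, with $p=\#\{j:g_j>\lambda\}$,
\begin{equation}\label{eq:cutoff}
\sum_j\Big(\sqrt{g_j/\lambda}-1\Big)_+=\frac1\lambda-1
\qquad\text{and}\qquad 2\le p\le 1+\frac1\lambda .
\end{equation}
For each $p$ there is at most one cutoff, because $\lambda^{-1/2}$ must be the larger root of $z^2-z\sum_{j\le p}\sqrt{g_j}+p-1$. A \emph{divided state} is given by a cutoff and an arbitrary choice of signs in
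\begin{equation}\label{eq:divided}
c_j=\pm\sqrt{(1+\lambda)\big(\sqrt{g_j/\lambda}-1\big)_+},\qquad
\frac{S_{ij}}{\sqrt{v_iv_j}}=c_ic_j+\big(1+\min\{g_j,\lambda\}\big)\mathbf 1_{i=j}.
\end{equation}
The sets $\{j:c_j>0\}$ and $\{j:c_j<0\}$ are the \emph{camps}. One of them may be empty. Individuals with $c_j=0$ are \emph{neutral}.

\begin{theorem}[Two Camps]\label{thm:camps}
The stable equilibria are exactly the divided states and, if $g_1g_2\le1$, the undivided state. Society almost surely converges to one of them. In a divided state, $i$'s bias about $j\ne i$ is
\begin{equation}\label{eq:bias}
\ta^i_j-a_j=\sqrt{\frac{v_j}{v_i}}\;\frac{c_ic_j}{1+\lambda+c_i^2}\;\Delta_i .
\end{equation}
The undivided state is strictly stable if and only if $g_1g_2<1$. A divided state is strictly stable if and only if $p<1+1/\lambda$ and no $g_j$ equals $\lambda$. Each strictly stable state is reached with positive probability.
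\end{theorem}

\subsection{Only One Cleavage Survives}

By \eqref{eq:bias}, a member of a camp overestimates everyone in his camp and underestimates everyone in the other. The formula has the form that HKS obtain in their Proposition~1 for a single exogenous group, except that membership now comes in degrees. Opinions are also balanced in the sense of Heider (1946): if $i$ underrates $j$ and $j$ underrates $k$, then $i$ overrates $k$.

The restriction to two camps comes from learning, and not from the equilibrium conditions. Placing any two equilibrium societies side by side, with no correlation between them, gives another equilibrium. So there are equilibria with many camps.

To see why they do not last, suppose that individuals are identical, $v_j=1$, and all diagonal entries of $S$ equal $\sigma$. An eigenvalue $s$ of $S$ then drifts at rate $1+gs^2/\sigma^2-s$. A cleavage is a large eigenvalue, and the quadratic term makes it self-reinforcing. It is held in check only because it raises $\sigma$, which makes each person's own shortfall less surprising to him. This check responds to the sum of all cleavages. It cannot stop one from growing at the expense of another.

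\subsection{Who Takes Sides, and When}

Whether a person takes sides depends on whether his effective overconfidence exceeds the cutoff. Which side he takes is a historical accident, as every assignment of signs is possible. If $g_1g_2>1$, a divided state is certain, so two sufficiently overconfident and influential people rule out the undivided one.

\begin{corollary}\label{cor:sym}
Suppose that $n\ge3$, and that $g_j=g$ and $v_j=v$ for all $j$.
\begin{enumerate}
\item If $g<4(n-1)/n^2$, society almost surely converges to the undivided state.
\item If $4(n-1)/n^2<g<1$, the undivided state and each of $2^{n-1}$ divided states are reached with positive probability.
\item If $g>1$, society almost surely converges to one of the $2^{n-1}$ divided states.
\end{enumerate}
In a divided state nobody is neutral, and $\ta^i_j-a_j=\pm\pi\Delta_i$ for $j\neq i$, where
\[
\pi=1-\frac{2}{ng+\sqrt{n^2g^2-4(n-1)g}} .
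\]
\end{corollary}

Sustaining a division takes far less overconfidence than forcing one, since the lower threshold is about $4/n$. For fixed $g>0$, $\pi$ tends to one as society grows, so that a person is almost as biased about everyone else as about himself. And because $g$ is decreasing in $v$, measuring performance more precisely can divide a society that would otherwise have stayed undivided.

\subsection{Slight Overconfidence Divides a Large Society}

When overconfidence is small the undivided state is strictly stable, and one might expect a society that starts without groups to remain without them. The next result shows that this is false for large societies. It considers a case that seems favorable to harmony: the prior associates nobody with anybody, and individuals arrive with long and accurate track records.

\begin{theorem}[Spontaneous Division]\label{thm:large}
For every $B>1$ and $\varepsilon>0$ there is an $n_0$ with the following property. Suppose that $n\ge n_0$, that $\Psi$ is diagonal, and that all $g_j$ and $\Psi_{jj}/v_j$ lie in $[1/B,B]$. Then for all sufficiently large $k_0$ and all $\mu_0$ sufficiently close to $a$, with probability at least $1-\varepsilon$ society converges to a divided state in which nobody is neutral and each camp has at least $(\frac12-\varepsilon)n$ members.
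\end{theorem}

Intuitively, after the first period each person sees who was lucky or unlucky together with him, and backs them a little. In a large society these small decisions add up to a large common shock along the same line. The accident is thereby confirmed before enough data arrive to dismiss it. The proof shows that by the time sampling error has faded, the potential is already below its value at the undivided state, and is unlikely ever to climb back.

\subsection{Prejudice Becomes Discrimination}

The camps are treated differently in fact. In the setting of Corollary~\ref{cor:sym}, let $\theta_i=\theta$ and $\Delta_i=\Delta$ for all $i$, and let the camps have sizes $n_+\ge n_-$. Summing the limiting actions shows that recognition exceeds caliber on average by
\[
\theta\Delta\big[\,1-\pi\pm\pi(n_+-n_-)\,\big],
\]
with the plus sign for the larger camp. The gap between the camps is thus $\theta(n_+-n_-)$ times the in-group bias $2\pi\Delta$ of any one person. HKS suggest that feedback might produce a real gap much larger than the underlying bias. Here it does so whenever $\theta>0$ and one camp is sufficiently larger than the other.

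\section{Model Variants}\label{sec:variants}

\subsection{Visible Traits}

Actual cleavages often follow traits that are unrelated to caliber. Represent $K$ such traits by mutually orthogonal vectors $w^1,\ldots,w^K\in\{-1,1\}^n$, so that the traits cut across each other. Suppose that the prior assigns a small covariance $\rho_k$ to sharing trait $k$.

\begin{proposition}[Traits Become Camps]\label{prop:traits}
Let $g_j=g$ and $v_j=1$ for all $j$, $\mu_0=a$, and $\Psi=k_0\big(I+\sum_k\rho_kw^k(w^k)^T\big)$, where $\rho_1>\rho_k\ge0$ for $k\ge2$. If
\[
ng\rho_1>\max\{8,\ (1+g+K\rho_1)^2\},
\]
then, with probability tending to one as $k_0\to\infty$, society converges to the divided state whose camps are given by $w^1$.
\end{proposition}

The condition holds in a large society for any positive $g$ and $\rho_1$. A faint and unfounded association then becomes permanent. The camps can be of very different sizes, in which case the minority bears the discrimination computed above. Prejudice along every other trait disappears, which is an extreme form of the bias substitution in HKS.

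\subsection{Correlated Errors}

Theorem~\ref{thm:camps} does not hinge on luck being exactly independent.

\begin{proposition}[Robustness]\label{prop:robust}
Fix the $v_i$, $\kappa_i$, and $\Delta_i$, and let $\varepsilon>0$. If the covariance matrix $\Sigma_0$ of luck is sufficiently close to $\diag(v_1,\ldots,v_n)$, then almost surely $S_\infty$ is within $\varepsilon$ of one of the stable equilibria in Theorem~\ref{thm:camps}.
\end{proposition}

\section{Related Literature}\label{sec:lit}

The closest work is Section~5.1 of HKS. They derive the bias $\Delta_iS_{ij}/S_{ii}$ for an exogenous covariance matrix, and propose to define a person's in-group as those whose outcomes are positively correlated with his. The view of groups as people with a common fate goes back to Campbell (1958). I take the inference mechanism from HKS, and determine which covariance matrices arise when people act on it.

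For misspecified learning with actions, Heidhues, K\H{o}szegi, and Strack (2018, 2021) prove convergence with a one-dimensional fundamental, and Ba and Gindin (2023) study interacting overconfident learners. Esponda, Pouzo, and Yamamoto (2021), Fudenberg, Lanzani, and Strack (2021), and Frick, Iijima, and Ishii (2023) give general tools for identifying limits and their stability; see Esponda and Pouzo (2026) for a survey. Kaji, Kandori, and Yamamoto (2026) show that mistaken self-views can persist even without dogmatism. Theorem~\ref{thm:conv} concerns a specific payoff structure, but it is global, and it allows any number of agents and parameters, unbounded actions, and continua of equilibria.

The potential \eqref{eq:F} resembles a penalized Gaussian likelihood with missing data, and \eqref{eq:grad} resembles a step of the EM algorithm (Dempster, Laird, and Rubin 1977). Steps~2 and~3 of the proof of Theorem~\ref{thm:conv} adapt known methods from stochastic approximation. These are the use of the \L ojasiewicz inequality by Tadi\'c (2015) and Bena\"im (2016), and the nonconvergence arguments of Pemantle (1990) and Brandi\`ere and Duflo (1996).

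Cartwright and Harary (1956) relate balanced opinions to a division into two factions. Dynamics that lead to balance are studied by Marvel et al.\ (2011), Traag, Van Dooren, and De Leenheer (2013), Mei et al.\ (2020), and, as a gradient flow, by Cisneros-Velarde et al.\ (2021). These papers postulate rules for revising sentiments, such as $\dot X=X^2$. Here a similar quadratic term is derived from Bayes' rule and payoff maximization.

In Coate and Loury (1993) and P\k{e}ski and Szentes (2013), discrimination arises among equally able people, but along labels that are given in advance. Weber (2026) also takes groups as given. Theorems~\ref{thm:camps} and~\ref{thm:large} require no labels, and determine the number of groups.

\section{Conclusion}\label{sec:conclusion}

When overconfident people act on what they infer about each other, they can create the groups that they then misjudge, and only one cleavage survives. Several questions remain open. I have assumed that backing is public and that its average effect is discounted. If it is not, biases also contaminate the record, and \eqref{eq:F} is no longer a potential. That setting may be the right one for the conjecture of HKS about belief in secret groups, which I do not address. I have also assumed that anyone can back anyone at the same cost. If interaction is local, different regions may sustain different cleavages.

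\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Ba, C., and A. Gindin (2023). A multi-agent model of misspecified learning with overconfidence. \emph{Games and Economic Behavior} 142.

Bena\"im, M. (2016). On strict convergence of stochastic gradients. arXiv:1610.03278.

Brandi\`ere, O., and M. Duflo (1996). Les algorithmes stochastiques contournent-ils les pi\`eges? \emph{Annales de l'IHP, Probabilit\'es et Statistiques} 32.

Campbell, D. (1958). Common fate, similarity, and other indices of the status of aggregates of persons as social entities. \emph{Behavioral Science} 3.

Cartwright, D., and F. Harary (1956). Structural balance: A generalization of Heider's theory. \emph{Psychological Review} 63.

Cisneros-Velarde, P., N. Friedkin, A. Proskurnikov, and F. Bullo (2021). Structural balance via gradient flows over signed graphs. \emph{IEEE Transactions on Automatic Control} 66.

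Coate, S., and G. Loury (1993). Will affirmative-action policies eliminate negative stereotypes? \emph{American Economic Review} 83.

Dempster, A., N. Laird, and D. Rubin (1977). Maximum likelihood from incomplete data via the EM algorithm. \emph{Journal of the Royal Statistical Society B} 39.

Esponda, I., and D. Pouzo (2016). Berk--Nash equilibrium: A framework for modeling agents with misspecified models. \emph{Econometrica} 84.

Esponda, I., and D. Pouzo (2026). Learning and equilibrium under model misspecification. arXiv:2601.09891.

Esponda, I., D. Pouzo, and Y. Yamamoto (2021). Asymptotic behavior of Bayesian learners with misspecified models. \emph{Journal of Economic Theory} 195.

Frick, M., R. Iijima, and Y. Ishii (2023). Belief convergence under misspecified learning: A martingale approach. \emph{Review of Economic Studies} 90.

Fudenberg, D., G. Lanzani, and P. Strack (2021). Limit points of endogenous misspecified learning. \emph{Econometrica} 89.

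Heider, F. (1946). Attitudes and cognitive organization. \emph{Journal of Psychology} 21.

Heidhues, P., B. K\H{o}szegi, and P. Strack (2018). Unrealistic expectations and misguided learning. \emph{Econometrica} 86.

Heidhues, P., B. K\H{o}szegi, and P. Strack (2019). Overconfidence and prejudice. arXiv:1909.08497. A revised version appears in the \emph{Review of Economic Studies}; section and result numbers refer to the 2019 version.

Heidhues, P., B. K\H{o}szegi, and P. Strack (2021). Convergence in models of misspecified learning. \emph{Theoretical Economics} 16.

Kaji, T., M. Kandori, and Y. Yamamoto (2026). Persistent misperception with correctly specified models, Part I: General smooth policy. arXiv:2611.39026.

Kelley, A. (1967). The stable, center-stable, center, center-unstable, unstable manifolds. \emph{Journal of Differential Equations} 3.

\L ojasiewicz, S. (1965). \emph{Ensembles semi-analytiques}. IH\'ES lecture notes.

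Marvel, S., J. Kleinberg, R. Kleinberg, and S. Strogatz (2011). Continuous-time model of structural balance. \emph{PNAS} 108.

Mei, W., G. Chen, N. Friedkin, and F. D\"orfler (2020). Structural balance and interpersonal appraisals dynamics: Beyond all-to-all and two-faction networks. arXiv:2012.10151.

Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Annals of Probability} 18.

P\k{e}ski, M., and B. Szentes (2013). Spontaneous discrimination. \emph{American Economic Review} 103.

Robbins, H., and D. Siegmund (1971). A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}. Academic Press.

Tadi\'c, V. (2015). Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema. \emph{Stochastic Processes and their Applications} 125.

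Traag, V., P. Van Dooren, and P. De Leenheer (2013). Dynamical models explaining social balance and evolution of cooperation. \emph{PLoS ONE} 8.

Weber, G. (2026). Coarse agents and intergroup phenomena. arXiv:2611.38204.
\par}

\appendix
\section{Proofs}

Write $m_t=\mu_t-f$ and $u_{t+1}=r_{t+1}-f$, so that $y_{t+1}=u_{t+1}-m_t$. Conditional on the past, $u_{t+1}$ is normal with mean zero and covariance matrix $\Sigma_0+\sum_i\kappa_ix_{i,t}x_{i,t}^T$. Conditional expectation is denoted by $\EE_t$. When time subscripts are dropped, a prime marks the next period. Matrix norms are Frobenius norms unless stated otherwise, $J=S^{-1}$, and $c,C$ are positive constants that may change from line to line.

Since $b_i(S,m)$ is unchanged when $S$ is rescaled, one may set $S_t=A_t/(t+t_0)$ for any $t_0\in(0,k_0]$ without affecting actions or limits. The default is $t_0=k_0$. With $\gamma_t=1/(t+t_0+1)$,
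\begin{equation}\label{eq:SA}
S_{t+1}=S_t+\gamma_t\big(\phi_t\,y_{t+1}y_{t+1}^T-S_t\big),\qquad \phi_t=k_t/k_{t+1}\in[1-\gamma_t,1].
\end{equation}
The \emph{exact-record process} is \eqref{eq:SA} with $m_t\equiv0$, $\phi_t\equiv1$, and $t_0=1$. It corresponds to $k_0=\infty$ and $\mu_0=f$. Steps~1--3 below apply to it as well, with the coordinate $m$ omitted.

I use three standard results.
\begin{itemize}
\item[(RS)] If $X_t,\alpha_t,\beta_t\ge0$ are adapted and $\EE_tX_{t+1}\le(1+\alpha_t)X_t+\beta_t$, then $X_t$ has a finite limit almost surely on the event $\sum_t(\alpha_t+\beta_t)<\infty$ (Robbins and Siegmund 1971).
\item[(\L)] Given a real-analytic $F$, a compact subset of its domain, and a number $F_\infty$, there are $\vartheta\in[\frac12,1)$ and $C$ such that $|F-F_\infty|^\vartheta\le C|\nabla F|$ at all points of the set where $F$ is close enough to $F_\infty$ (\L ojasiewicz 1965, and compactness).
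\item[(CS)] At a zero of a smooth vector field, take coordinates $(z^-,z^+)$ along the generalized eigenspaces of the Jacobian with nonpositive and with positive real parts. There is a $C^2$ function $\chi$, with $\chi(0)=0$ and $D\chi(0)=0$, whose graph $z^+=\chi(z^-)$ is locally invariant (Kelley 1967).
\end{itemize}

\noindent\textbf{Posterior beliefs.} The posterior is \eqref{eq:prior} with parameters $(\mu_t,k_t,\nu+t,A_t)$. Integrating out $\Sigma'$ leaves a density on $\mathcal A_i$ proportional to
\[
\big(1+(f'-\mu_t)^TJ_t(f'-\mu_t)\big)^{-(\nu+t+1)/2}.
\]
The vector $b=b_i(S_t,m_t)$ minimizes $b^TJ_tb$ subject to $L_ib=\Delta_i-L_im_t$. If $f'=\mu_t+b+w$ with $L_iw=0$, the quadratic form above equals $b^TJ_tb+w^TJ_tw$. The density is symmetric in $w$ and has a mean because $\nu>n$. This proves the formula for the posterior mean.

Given $f'$, the matrix $\Sigma'$ is inverse Wishart with $\nu+t+1$ degrees of freedom and scale $k_t[S_t+(f'-\mu_t)(f'-\mu_t)^T]$. So if $(m_t,S_t)\to(0,S_\infty)$ with $S_\infty$ positive definite, $w$ concentrates at zero and beliefs concentrate as stated in Theorem~\ref{thm:conv}.

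\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:conv}, Part (I).} In Steps~1 and~2, $O(\cdot)$ bounds hold almost surely, with constants that may depend on the sample path.

\medskip
\noindent\emph{Step 1: $S_t$ and $J_t$ are bounded, and $m_t=O(t^{-1/4})$.} Let $P_t=A_t^{-1}$, which is nonincreasing in the positive semidefinite order. Let $\zeta_t=m_t^TP_tm_t$ and $Z_t=k_t^2\zeta_t$. Fix $w_i$ with $L_iw_i=\Delta_i$. The minimizing property of $b_i$ gives $x_i^TPx_i\le(w_i-m)^TP(w_i-m)$. Hence
\begin{equation}\label{eq:lev}
\EE_t[u^TPu]\le C(\tr P+\zeta).
\end{equation}
Since $k'm'=km+u$, it follows that
\begin{equation}\label{eq:Z}
\EE_tZ_{t+1}\le(1+C/k_t^2)Z_t+C\tr P_t .
\end{equation}
As $\tr P_t$ is bounded, (RS) applies to $Z_t/k_t^{3/2}$, and so $\zeta_t\to0$.

Next, $\tr P-\tr P'=\phi|Py|^2/(1+\phi\,y^TPy)$. If $w$ is a unit eigenvector for the largest eigenvalue of $P$, then $|Py|\ge|w\cdot y|\tr P/n$, and $w\cdot y$ is conditionally normal with variance bounded below. When $\zeta\le1$, \eqref{eq:lev} and Markov's inequality show that with conditional probability at least $1/2$, both $|w\cdot y|\ge c$ and $y^TPy\le C$. In that case
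\[
\frac1{\tr P'}-\frac1{\tr P}\ \ge\ \frac{\tr P-\tr P'}{(\tr P)^2}\ \ge\ c .
\]
By the strong law for bounded martingale differences, this happens in a positive fraction of periods. Therefore $\tr P_t=O(1/t)$, so $J_t$ is bounded. Now \eqref{eq:Z} and (RS), applied to $Z_t/k_t^{1/2}$, give
\begin{equation}\label{eq:mJ}
m_t^TJ_tm_t=O(t^{-1/2}).
\end{equation}

To bound $S_t$, write $F(S)=\log\det S+\Phi(J)$, where
\[
\Phi(J)=\tr(J\Sigma_0)+\sum_i\kappa_i\min\{b^TJb:L_ib=\Delta_i\}.
\]
Then $\Phi(J)=\tr(J\Sigma(S))\le C\tr J$ and $\Phi(J')\le\tr(J'\Sigma(S))$. By \eqref{eq:SA}, $S'=(1-\gamma)(S+\tilde\gamma yy^T)$ with $\tilde\gamma=\gamma+O(\gamma^2)$. The rank-one formulas for the determinant and the inverse yield
\[
F(S')-F(S)\le-n\gamma+\tilde\gamma\,y^TJy+\frac{\gamma}{1-\gamma}\tr(J\Sigma(S))-\tilde\gamma\,y^TJ\Sigma(S)Jy\,(1-\tilde\gamma\,y^TJy).
\]
Let $Q=J^{1/2}\Sigma(S)J^{1/2}$ and $\hat Q=J^{1/2}\EE_t[yy^T]J^{1/2}$. The matrix $Q$ is bounded, since its trace is $\Phi(J)$. The vector $b_i(S)-b_i(S,m)$ is a $J$-orthogonal projection of $m$, so \eqref{eq:mJ} gives $\hat Q-Q=O(t^{-1/4})$. Taking expectations,
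\[
\EE_tF(S')-F(S)\le-\gamma\tr\big[(I-Q)(I-\hat Q)\big]+O(\gamma^2)\le O(t^{-5/4}).
\]
The first two terms of \eqref{eq:F} make $F$ bounded below, with compact sublevel sets in the positive definite cone. By (RS), $F(S_t)$ is bounded, and hence so is $S_t$. Then \eqref{eq:mJ} gives $m_t=O(t^{-1/4})$.

\medskip
\noindent\emph{Step 2: $S_t$ converges to an equilibrium.} By Step~1,
\[
S_{t+1}=S_t+\gamma_t\big(h(S_t)+e_{t+1}+O(t^{-1/4})\big),
\]
where $\EE_te_{t+1}=0$ and $\EE_t|e_{t+1}|^2=O(1)$. The series $\sum_tt^{1/4}\gamma_te_{t+1}$ has summable conditional variances, so it converges. Summation by parts gives $R_t:=\sum_{s\ge t}\gamma_se_{s+1}=O(t^{-1/4})$. Thus $X_t=S_t+R_t$ satisfies
\[
X_{t+1}=X_t+\gamma_t\big(h(X_t)+O(t^{-1/4})\big).
\]
Fix a sample path and put $d_t=|\nabla F(X_t)|+t^{-1/4}$. By \eqref{eq:grad} and Taylor's theorem, for large $t$,
\[
F(X_{t+1})\le F(X_t)-c\gamma_t|\nabla F(X_t)|^2+C\gamma_tt^{-1/2}.
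\]
For large enough $C_0$, the sequence $F(X_t)+C_0t^{-1/2}$ therefore eventually falls by at least $c\gamma_td_t^2$ per period. Let $F_\infty$ be its limit, and let $E_t>0$ be its excess over $F_\infty$. By (\L), $E_t^\vartheta\le Cd_t$. By concavity,
\[
E_t^{1-\vartheta}-E_{t+1}^{1-\vartheta}\ge(1-\vartheta)E_t^{-\vartheta}(E_t-E_{t+1})\ge c\gamma_td_t .
\]
So $\sum_t\gamma_td_t<\infty$. Since $|X_{t+1}-X_t|\le C\gamma_td_t$, both $X_t$ and $S_t$ converge. Since $\sum_t\gamma_t=\infty$, the limit is a critical point.

\medskip
\noindent\emph{Step 3: the limit is stable.} Let $S^*$ be an equilibrium that is not stable. Put $z_t=(m_t,S_t)$ and $z^*=(0,S^*)$. It suffices to find a neighborhood $\mathcal U$ of $z^*$ such that, almost surely, $z_t$ does not eventually remain in $\mathcal U$. Countably many such neighborhoods cover all these equilibria.

The process $z_t$ has step size $\gamma_t$ and the smooth mean field
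\[
G(m,S)=\Big(-m,\ \ \Sigma_0+\sum_i\kappa_ib_i(S,m)b_i(S,m)^T+mm^T-S\Big).
\]
Its Jacobian at $z^*$ is block triangular, with $S$-block $H\mapsto-S^*(\nabla^2F(S^*)H)S^*$. This block is self-adjoint for the inner product
\begin{equation}\label{eq:ip}
\langle H,K\rangle_*=\tr(J^*HJ^*K),
\end{equation}
and its quadratic form is minus the Hessian of $F$. So it has a positive eigenvalue.

Using (CS), let $U(z)=z^+-\chi(z^-)$, extended outside a neighborhood of $z^*$ to a $C^2$ function with compact support. Near $z^*$, the $C^1$ function $DU\cdot G$ vanishes where $U=0$. It therefore equals $\Lambda(z)U(z)$, where $\Lambda$ is continuous and $\Lambda(z^*)$ is the unstable block of the Jacobian. For a suitable inner product on the range of $U$ and a small neighborhood $\mathcal U$, we have $\langle w,\Lambda(z)w\rangle\ge c|w|^2$ for all $w$ and all $z\in\mathcal U$.

While $z_t\in\mathcal U$, Taylor's theorem gives, for $U_t=U(z_t)$,
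\begin{equation}\label{eq:U}
U_{t+1}=U_t+\gamma_t\Lambda(z_t)U_t+\gamma_t\eta_{t+1}+\varrho_t .
\end{equation}
Here $\varrho_t$ is known at time $t$, $|\varrho_t|\le C\gamma_t^2$, $\EE_t\eta_{t+1}=0$, and $\EE_t|\eta_{t+1}|^4\le C$. Because $y$ is a nondegenerate normal vector, $(y,yy^T)$ has a nonsingular covariance on the product of $\RR^n$ and the symmetric matrices. Also $DU(z^*)\ne0$. Hence $\EE_t|\eta_{t+1}|^2\ge c$ for small $\mathcal U$ and large $t$. All these constants are deterministic.

Condition on a history up to a large time $N$ with $z_N\in\mathcal U$. For a small $\delta>0$, let $T$ be the first time $t\ge N$ at which $z_t\notin\mathcal U$ or $|U_t|\ge\delta/\sqrt N$. Before $T$, \eqref{eq:U} gives $\EE_t|U_{t+1}|^2\ge|U_t|^2+c\gamma_t^2$. The largest increment of $U$ up to $T$ has second moment at most $(\sum_{t\ge N}C\gamma_t^4)^{1/2}\le CN^{-3/2}$. So if $T>N$,
\[
\frac cN\,\PP(T=\infty)\le\sup_t\EE|U_{t\wedge T}|^2\le\frac{2\delta^2}N+CN^{-3/2}.
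\]
Fix $\delta$ so small that $\PP(T<\infty)\ge1/2$ for all large $N$.

Suppose that $T<\infty$ and $z_T\in\mathcal U$. Take the inner product of \eqref{eq:U} with $U_t/|U_t|$, or with any unit vector if $U_t=0$, and sum. Until $z_t$ leaves $\mathcal U$,
\[
|U_t|\ge\frac{\delta}{\sqrt N}+M_t-\frac CN+c\sum_{s=T}^{t-1}\gamma_s|U_s| ,
\]
where $M$ is a martingale, stopped on exit, with $M_T=0$ and variance at most $V=C/N$. Doob's inequality applied to $(M-V/x)^2$ gives $\PP(\inf M\le-x)\le V/(V+x^2)$. With $x=\delta/(2\sqrt N)$, this bound is below one and independent of $N$. On the event $\inf M>-x$, we have $|U_t|\ge\delta/(4\sqrt N)$ until exit. As $\sum_s\gamma_s=\infty$ and $U$ is bounded, exit must then occur.

So from every sufficiently late history, the probability of staying in $\mathcal U$ forever is at most $1-c$. By L\'evy's zero-one law, each event $\{z_t\in\mathcal U\text{ for all }t\ge N\}$ has probability zero.\qed

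\bigskip
Part (II) and two later results use the following lemma.

\begin{lemma}\label{lem:lock}
Let $S^*$ be strictly stable and let $\varepsilon>0$. There are an open neighborhood $\mathcal V$ of $(0,S^*)$ and a number $N_0$, independent of the prior and of $t_0$, such that if $t+t_0\ge N_0$ and $(m_t,S_t)\in\mathcal V$, then $S_\infty=S^*$ with conditional probability at least $1-\varepsilon$.
\end{lemma}

\noindent\textbf{Proof.} Use the norm given by \eqref{eq:ip}. By strict stability, there is an $R>0$ such that $\langle S-S^*,h(S)\rangle_*\le-c|S-S^*|^2$ whenever $|S-S^*|\le2R$. Take $\delta\in(0,R/2)$, and stop the process when $|m|>\delta$ or $|S-S^*|>R$.

Before stopping, $\EE_t|m'|^2\le|m|^2+C\gamma^2$, and the martingale part $M$ of \eqref{eq:SA}, started from zero, has total variance at most $C/N_0$. Suppose that $N_0$ is large and the initial $|m|$ is small. By maximal inequalities, with probability at least $1-\varepsilon$ both $|m|$ and $|M|$ stay below $\delta$ up to and including the stopping time.

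On this event $X=S-M$ satisfies $X'=X+\gamma(h(X)+O(\delta+\gamma))$, so
\[
|X'-S^*|\le(1-c\gamma)|X-S^*|+C\gamma(\delta+1/N_0).
\]
If $\delta$ and $1/N_0$ are small and initially $|S-S^*|<R/2$, then $|X-S^*|\le R/2$ throughout, and the process never stops. By Part (I), it converges to an equilibrium within $R$ of $S^*$. The only such equilibrium is $S^*$.\qed

\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:conv}, Part (II).} For large $N$, any signals $r_1,\ldots,r_N$ with sample mean $f$ and sample covariance matrix $S^*$ put $(m_N,S_N)$ in $\mathcal V$. So do all nearby signals. The joint density of the signals is everywhere positive, so Lemma~\ref{lem:lock} completes the proof.\qed

\bigskip
In the remaining proofs I divide coordinate $j$ by $\sqrt{v_j}$. This preserves \eqref{eq:backing} and changes $F$ by a constant. Hence one may assume that $v_j=1$ and
\[
F(S)=\log\det S+\tr S^{-1}+\sum_jg_j/S_{jj}.
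\]

\noindent\textbf{Proof of Theorem~\ref{thm:camps}.} \emph{Step 1: equilibria.} The equilibrium condition is
\begin{equation}\label{eq:crit}
J-J^2=D,\qquad D=\diag(g_j/S_{jj}^2).
\end{equation}
Call the connected components of the graph with edges $\{ij:S_{ij}\ne0\}$ \emph{blocks}. A singleton block has $S_{jj}=1+g_j$. By \eqref{eq:crit}, $S$ commutes with $D$, so $D$ equals a constant $\delta$ on each block.

On a block with at least two members, $S$ is not a multiple of the identity. Both roots of $x-x^2=\delta$ are therefore eigenvalues of $J$, and they are distinct and positive. So on this block
\[
S=\beta I+(\alpha-\beta)\Pi,\qquad \alpha>2>\beta,\qquad \frac1\alpha+\frac1\beta=1,\qquad\delta=\frac1{\alpha\beta},
\]
where $\Pi\neq0,I$ is an orthogonal projection.

In an orthonormal eigenbasis of $J$ with eigenvalues $x_k$, let a symmetric matrix $H$ have entries $\tilde H_{kl}$. The Hessian of $F$ in direction $H$ is
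\begin{equation}\label{eq:hess}
\sum_{k,l}x_kx_l(x_k+x_l-1)\tilde H_{kl}^2+2\sum_j\frac{g_jH_{jj}^2}{S_{jj}^3}.
\end{equation}

\noindent\emph{Step 2: in a stable equilibrium each $\Pi$ has rank one.} Suppose that the range of $\Pi$ contains orthonormal vectors $w,\bar w$. Let $H_0=w\bar w^T+\bar ww^T$, which has trace zero. For a diagonal matrix $Y=\diag(Y_j)$ on the block, let $H_1=\Pi Y(I-\Pi)+(I-\Pi)Y\Pi$. Since $\Pi_{ii}=\sum_j\Pi_{ij}^2$,
\[
(H_1)_{ii}=2\sum_j\Pi_{ij}^2(Y_i-Y_j).
\]
This is the Laplacian of a connected weighted graph, so its range consists of all vectors with sum zero. Choose $Y$ so that $H=H_0+H_1$ has zero diagonal. The second sum in \eqref{eq:hess} then vanishes. The matrix $H_1$ contributes nothing to the first sum, because it only links eigenvalues with $x_k+x_l=1$. So \eqref{eq:hess} equals $2\alpha^{-2}(2/\alpha-1)<0$, contradicting stability.

\medskip
\noindent\emph{Step 3: a stable equilibrium has at most one nonsingleton block.} If $w,\bar w$ are eigenvectors supported on different blocks, then $w\bar w^T+\bar ww^T$ has zero diagonal. Stability thus requires their eigenvalues to satisfy
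\begin{equation}\label{eq:cross}
x_k+x_l\ge1 .
\end{equation}
Every nonsingleton block has an eigenvalue $1/\alpha<1/2$, so there is at most one such block.

If there is none, $S$ is the undivided state. In \eqref{eq:hess}, the total coefficient on $H_{jj}^2$ for a singleton $j$ is $(1+g_j)^{-2}>0$. The coefficient on $H_{ij}^2$ has the sign of $1-g_ig_j$. This proves both claims about the undivided state.

\medskip
\noindent\emph{Step 4: one block with a rank-one projection.} Let the block have $p\ge2$ members, and let $\Pi=ww^T$. By connectedness, $w_j\ne0$ on the block. Put $\lambda=\beta/\alpha\in(0,1)$, so that $\beta=1+\lambda$ and $\alpha=(1+\lambda)/\lambda$. Put $c=\sqrt{\alpha-\beta}\,w$. On the block,
\[
\beta+c_j^2=S_{jj}=\sqrt{g_j/\delta}=(1+\lambda)\sqrt{g_j/\lambda},
\]
so $g_j>\lambda$ and $c_j$ is as in \eqref{eq:divided}. For a singleton $j$, \eqref{eq:cross} requires $1/\alpha+1/(1+g_j)\ge1$, that is, $g_j\le\lambda$. The identity $|c|^2=\alpha-\beta$ is then the equation in \eqref{eq:cutoff}. Conversely, for any solution $\lambda\in(0,1)$ of that equation with $p\ge2$, the matrix \eqref{eq:divided} satisfies \eqref{eq:crit}.

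It remains to decide when such a matrix is stable. The form \eqref{eq:hess} is the sum of a part on the block and of squares of entries involving singletons. The coefficients on the latter are nonnegative, and they are all positive if and only if no $g_j$ equals $\lambda$.

On the block, write $H=\eta ww^T+w\bar w^T+\bar ww^T+M$, where $\bar w\perp w$ and $Mw=0$. Since $1-2/\alpha=2/\beta-1=\delta(\alpha-\beta)$, the block part is
\[
\delta(\alpha-\beta)\Big(-\frac{\eta^2}{\alpha^2}+\frac{|M|^2}{\beta^2}\Big)+2\delta\sum_j\frac{H_{jj}^2}{S_{jj}} .
\]
Let $\omega=\tr M$. The map $\bar w\mapsto(2w_j\bar w_j)_j$ is a bijection onto the vectors with sum zero. By Cauchy--Schwarz, the minimum of the last sum over $\bar w$ is therefore $(\eta+\omega)^2/(\alpha+(p-1)\beta)$. Given $\omega$, the minimum of $|M|^2$ is $\omega^2/(p-1)$. Both minimizers are unique. So the block part is positive (semi)definite if and only if
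\[
-\frac{\eta^2}{\alpha^2}+\frac{\omega^2}{(p-1)\beta^2}+\frac{2(\eta+\omega)^2}{(\alpha-\beta)(\alpha+(p-1)\beta)}
\]
is. The coefficient on $\omega^2$ is positive, and the determinant has the sign of
\[
\alpha^2-(p-1)\beta^2-\tfrac12(\alpha-\beta)\big(\alpha+(p-1)\beta\big)=\tfrac12(\alpha+\beta)\big(\alpha-(p-1)\beta\big).
\]
This is the sign of $1+1/\lambda-p$, which completes the classification. The remaining claims follow from Theorem~\ref{thm:conv}.\qed

\bigskip
\noindent\textbf{Proof of Corollary~\ref{cor:sym}.} A cutoff must have $p=n$, and $z=\lambda^{-1/2}$ must be the larger root of $z^2-n\sqrt g\,z+n-1$. This root is real if and only if $n^2g\ge4(n-1)$. It then satisfies $z\ge\sqrt{n-1}>1$ and $n(\sqrt g\,z-1)=z^2-1>0$, so it does define a cutoff. The resulting states are strictly stable if $n^2g>4(n-1)$. Finally, $c_j^2/(1+\lambda+c_j^2)=1-1/(\sqrt g\,z)=\pi$. The claims now follow from Theorem~\ref{thm:camps}.\qed

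\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:large}.} Steps~1--4 concern the exact-record process. In it, $A_{t+1}=A_t+u_{t+1}u_{t+1}^T$, and $u_{t+1}$ is conditionally $N(0,\Sigma_t)$, where
\[
\Sigma_t=I+A_tD_tA_t,\qquad D_t=\diag(g_j/A_{t,jj}^2).
\]
Let $\Gamma_t=\tr(A_tD_t)=\sum_jg_j/A_{t,jj}$. Constants depend only on $B$, and ``with high probability'' means with probability tending to one as $n\to\infty$, uniformly in the parameters.

\medskip
\noindent\emph{Step 1: the first three periods.} I claim that with high probability
\begin{equation}\label{eq:burst}
\tr A_3\le n^5,\qquad\text{and}\qquad A_{3,jj}\ge n^{1.15}\ \text{ for all but at most } n^{0.98}\text{ indices } j .
\end{equation}
We have $\EE_t\tr A_{t+1}\le(1+\Gamma_t)\tr A_t+n$ and $\Gamma_t\le B^2n$. So $\EE\tr A_3\le Cn^4$, which gives the first bound.

The coordinates $u_{1j}$ are independent $N(0,1+g_j)$. Write $u_2=\epsilon_2+A_1z$, where $z$ is conditionally $N(0,D_1)$. Then $u_2=\alpha u_1+w$, with $\alpha=u_1\cdot z$ and $w=\epsilon_2+\Psi z$. Given $u_1$, each $w_j$ is normal with variance at most $1+B$. The scalar $\alpha$ is normal with variance $\sum_jg_ju_{1j}^2/(\Psi_{jj}+u_{1j}^2)^2$, which is at least $cn$ with high probability. Thus the following all hold with high probability:
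\begin{itemize}
\item $|\alpha|\ge n^{0.4}$ and $\max_j|w_j|\le\log n$;
\item at least $cn^{3/4}$ indices $i$ have $n^{-1/4}\le|u_{1i}|\le2n^{-1/4}$;
\item at most $Cn^{39/40}$ indices $j$ have $|u_{1j}|<n^{-1/40}$.
\end{itemize}
On this event, $A_{2,ij}=(1+o(1))\alpha^2u_{1i}u_{1j}$ uniformly over all $i,j$ with $|u_{1i}|,|u_{1j}|\ge n^{-1/4}$, including $i=j$. So for each $j$ with $|u_{1j}|\ge n^{-1/40}$,
\[
\Sigma_{2,jj}\ge\sum_ig_i\Big(\frac{A_{2,ij}}{A_{2,ii}}\Big)^2\ge c\,n^{3/4}\,n^{1/2}\,n^{-1/20}=c\,n^{1.2}.
\]
For such $j$, the conditional probability that $u_{3j}^2<n^{1.15}$ is at most $Cn^{-1/40}$. Since $39/40<0.98$, Markov's inequality proves \eqref{eq:burst}. In Steps~2 and~3, I condition on a three-period history that satisfies \eqref{eq:burst}.

\medskip
\noindent\emph{Step 2: until time $T=\lceil n^{1.1}\rceil$.} Let $\tau=n^{1.08}$, $\hat A_t=A_t+\tau I$, and $\hat t=t+\tau$. Define
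\[
W_t=\log\det(\hat A_t/\hat t)+\hat t\tr\hat A_t^{-1}-n\ \ge0,\qquad
V_t=W_t+\hat t\,\Gamma_t,\qquad
\ell_t=\tr\hat A_t^{-1}+\Gamma_t .
\]
The quantity $V_t$ is a regularized version of $F(S_t)-n$.

Since $A\hat A^{-1}A\preceq A$, we have $\EE_t[u^T\hat A^{-1}u]\le\ell$. Since $A_{ij}^2\le A_{ii}A_{jj}$, we have $\Sigma_{jj}/A_{jj}\le1/A_{jj}+\Gamma\le(B+1)\ell$. Nonnegative quadratic forms $X,Y$ in a centered normal vector satisfy $\EE XY\le3\,\EE X\,\EE Y$, and hence $\EE[X/(1+Y)]\ge(1-3\EE Y)_+\EE X$. With $C_1=3(B+1)$, the rank-one update formulas therefore give
\begin{equation}\label{eq:drifts}
\begin{aligned}
\EE_t\log\det\hat A'-\log\det\hat A&\le\ell,\\
\EE_t\tr\hat A'^{-1}-\tr\hat A^{-1}&\le-(1-C_1\ell)_+\tr(\hat A^{-2}\Sigma),\\
\EE_t\Gamma'-\Gamma&\le-(1-C_1\ell)_+\tr(D\Sigma).
\end{aligned}
\end{equation}
Use the first two lines, $\Sigma\succeq I$, and $2\tr\hat A^{-1}\le n/\hat t+\hat t\tr\hat A^{-2}$. For $3\le t<T$, they yield
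\begin{align}
\EE_tW'-W&\le\ell-\frac n{\hat t}+\frac n{\hat t^2}+\tr\hat A^{-1}-\hat t(1-C_1\ell)\tr\hat A^{-2}\notag\\
&\le\Gamma+\frac n{\tau^2}+\frac{2C_1Tn}{\tau^2}\Big(\frac n\tau+\Gamma\Big).\label{eq:Wdrift}
\end{align}
For fixed $j$, the variables $u_{s+1,j}/\sqrt{\Sigma_{s,jj}}$ are i.i.d.\ standard normal, and $\Sigma_{s,jj}\ge1$. So $A_{t,jj}$ is at least $1/B$ plus a $\chi^2_{t-3}$ variable, and $\EE[1/A_{t,jj}]\le C/t$. With \eqref{eq:burst}, this gives
\[
\EE\Gamma_t\le Bn^{-0.15}+Cn^{0.98}/t .
\]
Hence $\sum_{3\le t<T}\EE\Gamma_t=o(n)$ and $(T+\tau)\EE\Gamma_T=o(n)$. Also $W_3=O(\log n)$, because $A_3-\Psi$ has rank at most three and trace at most $n^5$. Finally, $Tn/\tau^2\to0$ and $T^2n^2/\tau^3=O(n^{0.96})$. Summing \eqref{eq:Wdrift} gives $\EE V_T=o(n)$.

\medskip
\noindent\emph{Step 3: after time $T$.} The matrices $A$ and $\hat A$ commute, so $I+A^2\hat A^{-2}\succeq2A\hat A^{-1}$. Therefore
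\begin{align*}
\tr\big((\hat A^{-2}+D)\Sigma\big)&=\tr\hat A^{-2}+\tr\big(D(I+A^2\hat A^{-2})\big)+\tr(DADA)\\
&\ge\big|\hat A^{-1}+A^{1/2}DA^{1/2}\big|^2\ \ge\ \ell^2/n .
\end{align*}
All three lines of \eqref{eq:drifts} now give
\[
\EE_tV'-V\le2\ell-\frac n{\hat t}+\frac n{\hat t^2}-\hat t(1-C_1\ell)\frac{\ell^2}n\le\frac n{\hat t^2}+\frac{C_1\hat t\,\ell^3}{n}.
\]
Since $x-\log x\ge x/2$, we have $\hat t\ell\le2(V+n)$. So while $V\le n$, the right-hand side is at most $Cn^2/\hat t^2$, whose sum over $t\ge T$ is $O(n^{0.9})$.

Stop at the first $t\ge T$ with $V_t\ge n/(3B)$. The stopped process $V_t+Cn^2\sum_{s\ge t}(s+\tau)^{-2}$ is a nonnegative supermartingale with initial expectation $o(n)$. So with high probability it never stops, and then
\begin{equation}\label{eq:Gsmall}
\sum_j\frac{g_j}{S_{\infty,jj}}=\lim_{t\to\infty}\hat t\,\Gamma_t\le\frac n{3B}.
\end{equation}

\noindent\emph{Step 4: the limit.} The limit is a stable equilibrium, so it is one of the states in Theorem~\ref{thm:camps}. The term $g_j/S_{jj}$ equals $\sqrt{g_j\lambda}/(1+\lambda)$ for a member of a camp, and $g_j/(1+g_j)$ otherwise. In the undivided state, and in a divided state with $\lambda\ge1/B$, every term is at least $1/(2B)$. So \eqref{eq:Gsmall} forces a divided state with $\lambda<1/B$, and hence $p=n$. For large $n$ this state is strictly stable, because $p=1+1/\lambda$ would require $(\sum_j\sqrt{g_j})^2=4(n-1)$.

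Let $E$ be a diagonal matrix of signs. Since $\Psi$ is diagonal, the process $(EA_tE)_t$ has the same law as $(A_t)_t$. There is only one cutoff with $p=n$, so conditional on $p=n$ all sign patterns are equally likely. By the law of large numbers, with high probability each camp has at least $(\frac12-\varepsilon)n$ members.

\medskip
\noindent\emph{Step 5: finite $k_0$.} Fix a large $n$ and the remaining parameters. With probability above $1-\varepsilon/3$, the exact-record process converges to one of finitely many strictly stable states with the required properties. Apply Lemma~\ref{lem:lock} to each of them, with $t_0=1$ and $\varepsilon/3$ in place of $\varepsilon$. At some large fixed time $t$, the exact-record process lies in the union of the resulting neighborhoods with probability above $1-2\varepsilon/3$.

For fixed shocks, $(m_t,A_t)$ converges to its exact-record value as $k_0\to\infty$ and $\mu_0\to a$. The neighborhoods are open, so the same probability bound holds for all large $k_0$ and all $\mu_0$ near $a$. Lemma~\ref{lem:lock} completes the proof.\qed

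\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:traits}.} The solution of $\dot S=h(S)$ starting at $\Psi/k_0$ has the form $S=xI+\sum_ky_kw^k(w^k)^T$. With $\sigma=x+\sum_ky_k$,
\[
\dot x=1+\frac{gx^2}{\sigma^2}-x,\qquad \dot y_k=y_k\Big[\frac{g(2x+ny_k)}{\sigma^2}-1\Big].
\]
Thus $y_k\ge0$ and $1\le x\le1+g$, and each ratio $y_k/y_1$ with $k\ge2$ is nonincreasing. Whenever $y_1=\rho_1$, we have $\sigma\le1+g+K\rho_1$, and hence $\dot y_1>0$. So $y_1\ge\rho_1$ forever.

By \eqref{eq:grad} and the compactness of the sublevel sets of $F$, the solution has limit points, and all of them are equilibria. At a limit point the bracket vanishes for $k=1$. It is then negative for $k\ge2$, so $y_k=0$. By Step~4 of the proof of Theorem~\ref{thm:camps}, $y_1=(1+\lambda)(z^2-1)/n<2z^2/n$, where $z=\lambda^{-1/2}$ is a root of $z^2-n\sqrt g\,z+n-1$.

The smaller root is below $2/\sqrt g$, and would give $y_1<8/(ng)<\rho_1$. So the roots are distinct and $z$ is the larger one. The solution therefore converges to the strictly stable divided state with camps given by $w^1$.

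Choose a time at which the solution, paired with $m=0$, is inside the neighborhood of Lemma~\ref{lem:lock}. While $(m_t,S_t)$ stays near the solution, $\EE|m_t|^2$ and the variance of the martingale part of \eqref{eq:SA} are $O(1/k_0)$, and the maximal inequalities used in the lemma apply. By Gronwall's inequality, with probability tending to one as $k_0\to\infty$, the process on the clock $\sum_t\gamma_t$ stays arbitrarily close to the solution up to the chosen time. Lemma~\ref{lem:lock} completes the proof.\qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:robust}.} Take a sequence $\Sigma_0\to I$ with corresponding stable equilibria $S=\Sigma_0+SDS$, where $D=\diag(g_j/S_{jj}^2)$. Note that $S\succeq\Sigma_0$, and that the derivatives of $F$ are continuous in $(S,\Sigma_0)$. Every limit point is thus a stable equilibrium for $\Sigma_0=I$. By Theorem~\ref{thm:conv}, it suffices to show that the sequence is bounded.

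Suppose it is not. Pass to a subsequence along which $S_{ii}$ converges for $i$ in a set $\mathcal B$ and tends to infinity otherwise. Fix $j\notin\mathcal B$, and let $x_i=S_{ij}/\sqrt{S_{jj}}$, so that $x_i^2\le S_{ii}$. Along a further subsequence, the restrictions of $x$, $S$, and $D$ to $\mathcal B$ converge to limits $\bar x$, $\bar S$, and $\bar D$.

In the equation $S=\Sigma_0+SDS$, consider the entry $jj$ divided by $S_{jj}$, the entries $ij$ with $i\in\mathcal B$ divided by $\sqrt{S_{jj}}$, and the entries within $\mathcal B$. In each of these, an index $l\notin\mathcal B$ contributes $O(1/S_{ll})$ to $SDS$. In the limit,
\[
1=\bar x^T\bar D\bar x,\qquad \bar x=\bar S\bar D\bar x,\qquad \bar S=I+\bar S\bar D\bar S .
\]
The first equation shows that $\mathcal B$ is nonempty. Evaluating the third as a quadratic form at $\bar D\bar x$, and using the first two, gives $1=|\bar D\bar x|^2+1$. So $\bar D\bar x=0$, which contradicts the first equation.\qed

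\end{document}
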